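\documentclass[11pt,runningheads]{llncs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newcommand{\xhdr}[1]{\par\vspace{8pt}\noindent{\bfseries #1.}\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof of the FPTAS for Advertising\\ to Searchers with Uncertain Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the FPTAS for Advertising to Searchers}
\institute{}
\maketitle

\begin{abstract}
A seller advertises a product to a consumer who must pay to inspect it and who privately knows her best alternative.
\citet{du2026} proved that the seller's information design problem has an additive FPTAS when his interim utility is Lipschitz.
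We give a half-page proof of this theorem.
The idea is to let each signal promise only a lower bound on the consumer's index.
Such promises survive rounding, so one linear program on a uniform grid suffices, and its analysis rests on a single chain of inequalities.
The guarantee for the particular algorithm of Du et al.\ follows as well.
We also give a short proof of their optimality verification theorem and of the strong duality behind it.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Finding out whether a product is a good fit takes effort, and a consumer makes that effort only if the product looks promising next to her other options.
An advertisement can tip this decision.
\citet{anderson2006} modeled it as a signal about the consumer's match value, sent before she decides whether to pay for an inspection.
\citet{lyu2023} let her outside option be random and private, so that one advertising policy has to serve consumers who differ in their willingness to search.

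In this model, a signal affects the consumer through one number, the index of her posterior in the sense of \citet{weitzman1979}.
\citet{du2026} accordingly describe the seller's strategy by a joint distribution of value and index.
His problem becomes a linear program (LP) with one equality constraint for each of a continuum of indices.
Their main algorithmic theorem gives an additive fully polynomial-time approximation scheme (FPTAS) for this program.

Most of their proof is spent on maintaining the equalities, which ordinary rounding destroys.
They first discretize the prior and compare the two optima by recomputing indices in both directions.
They then build an index grid from kinks, sign changes and payoff quantiles.
To reach that grid, they decompose each posterior into balanced pairs of values and split every pair between two neighboring indices.
A last perturbation argument returns to the original prior.

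\xhdr{Our Contributions}
We reprove the FPTAS theorem (Theorem~\ref{thm:fptas}) without maintaining the equalities.
A higher index never hurts the seller, so it is enough that a signal \emph{promise} an index of at least~$t$.
This promise is a linear inequality.
It remains true when the value is rounded down and $t$ is rounded down by more, and it remains true when rounded values are replaced by real ones.
These two observations are the whole proof.
It needs no intermediate problem, adapted grid, or decomposition of posteriors, and it applies to every prior.

Two supplements, neither of which is used in that proof, complete the comparison with \citet{du2026}.
Proposition~\ref{prop:original} recovers the guarantee for their own algorithm.
Theorem~\ref{thm:verify} contains their verification theorem and shows that every optimal strategy has a dual certificate.
We do not revisit their results on competing sellers.

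\subsection{Related Literature}

We draw on work in search and in persuasion.

\xhdr{Sequential search and advertising}
The index is due to \citet{weitzman1979}, and the description of the searcher's final choice by the minimum of value and index is due to \citet{kleinberg2016}.
Rounding values and thresholds is a common tool in approximation schemes for the searcher's own problem \citep{fu2023,beyhaghi2023}.
For a single known outside option, our promise is the condition for search to be worthwhile in \citet{anderson2006}.
Our relaxation differs from that of \citet{lyu2023}, whose solutions are implementable only under further conditions.

\xhdr{Linear programming in persuasion}
Treating signals as recommendations subject to linear constraints is standard \citep{kamenica2011,dughmi2016}.
\citet{kolotilin2018} introduced the LP over states and actions with one first-order equality per action, together with its dual.
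\citet{kolotilin2022} develop this theory for smooth utilities, and our use of the Arzel\`a--Ascoli theorem to obtain a dual solution follows theirs.
See \citet{dizdar2020} and \citet{dworczak2024} for other proofs of strong duality in persuasion.

The work closest to ours is \citet{du2026}, which contains the only earlier proof of the FPTAS that we know.
The theorem, the value-index formulation, and the way an LP solution is turned into a scheme for the original prior are theirs.
What we add is the one-sided program and its analysis.

\xhdr{Roadmap}
Section~\ref{sec:prelim} fixes the model.
Section~\ref{sec:approx} gives the complete proof of the FPTAS.
Section~\ref{sec:verify} treats verification.
The appendices contain the remaining proofs for the two supplements.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Setup}

A sender (he) offers an item whose value $v$ to a receiver (she) has a known prior $F$ on $[0,1]$.
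He commits to a signaling scheme, which draws a signal depending on~$v$.
She sees the signal and an independent outside option $o\in[0,1]$ with distribution function~$H$.
She then either takes $o$, or pays $c>0$ to learn $v$ and takes the better of the two.
The sender's payoff is the probability that she takes his item.

\subsection{The Receiver's Optimal Search}

Write $q(v,t)\triangleq(v-t)_+-c$.
Under any belief on $[0,1]$, the function $t\mapsto\E[(v-t)_+]$ is continuous and nonincreasing, and it is strictly decreasing while positive.
It is at least $c$ at $t=-c$ and at most $c$ at $t=1-c$.
Hence it equals $c$ at a unique point $\theta\in[-c,1-c]$, the \emph{index} of the belief, and for every real~$t$,
\begin{equation}
\label{eq:promise}
\theta\ge t\quad\Longleftrightarrow\quad \E[q(v,t)]\ge0~.
\end{equation}
The receiver thus inspects when $\theta\ge o$, and she buys when $\min\{v,\theta\}\ge o$.
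Ties have probability zero under the Lipschitz assumption made below.

\subsection{The Sender's Persuasion Problem}

The sender's \emph{interim utility} is $u(\kappa)\triangleq H(\kappa)$ for $\kappa\le1-c$.
It is nondecreasing and vanishes for $\kappa<0$.
In particular, if it is $L$-Lipschitz on $[-c,1-c]$, then it is $L$-Lipschitz on its whole domain.
Put $p(v,t)\triangleq u(\min\{v,t\})$, which is nondecreasing in both arguments.

\begin{definition}[Feasible strategy, \citealp{du2026}]
A distribution $G$ of $(v,\theta)$ on $[0,1]\times[-c,1-c]$ is \emph{feasible} if $v\sim F$ and $\E_G[q(v,\theta)\mid\theta]=0$ almost surely.
The set of feasible distributions is $\mathcal G(F,c)$.
\end{definition}

Every signaling scheme induces a feasible $G$, namely the joint law of $v$ and the posterior index~$\theta$.
Indeed, $q(v,\theta)$ has mean zero given the signal, and $\theta$ is a function of the signal.
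The sender's problem is
\begin{equation}
\label{eq:primal}
\OPT\triangleq\sup_{G\in\mathcal G(F,c)}U(G)~,\qquad\text{where } U(G)\triangleq\E_G[p(v,\theta)]~.
\tag{$\mathcal P$}
\end{equation}
For running times, we assume that $c$, the masses $F(I)$ of grid intervals and the values of $u$ at grid points are available as rational numbers in polynomial time.
The same data are needed to write down the LP of \citet{du2026}.

\section{Optimal Strategy Approximation}
\label{sec:approx}

This section proves the main theorem, which is Theorem~3 of \citet{du2026}.

\begin{theorem}[Additive FPTAS]
\label{thm:fptas}
Let $u$ be $L$-Lipschitz, where $L>0$.
For every prior $F$, cost $c>0$ and error $\epsilon>0$, Algorithm~\ref{alg:fptas} runs in time polynomial in $L$ and $1/\epsilon$ and returns a signaling scheme whose induced strategy $\widetilde G\in\mathcal G(F,c)$ satisfies $U(\widetilde G)\ge\OPT-\epsilon$.
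\end{theorem}

Fix a positive integer $n$ and let $\delta=1/n$.
For $i,j\in\{0,\dots,n-1\}$, put
\[
I_i=[i\delta,(i+1)\delta)~,\qquad f_i=F(I_i)~,\qquad v_i=i\delta~,\qquad t_j=(j-1)\delta-c~,
\]
where the last interval $I_{n-1}$ also includes~$1$.
The variable $x_{ij}$ stands for the probability that $v\in I_i$ and signal $j$ is sent.
Signal $j$ promises an index of at least~$t_j$:
\begin{equation}
\label{eq:lp}
\begin{aligned}
V_n\triangleq\max_{x\ge0}\quad&\sum\nolimits_{i,j}p(v_i,t_j)\,x_{ij}\\
\text{s.t.}\quad&\sum\nolimits_j x_{ij}=f_i&&\text{for all }i~,\\
&\sum\nolimits_i q(v_i,t_j)\,x_{ij}\ge0&&\text{for all }j~.
\end{aligned}
\tag{$\mathcal P_n$}
\end{equation}

\begin{algorithm}[ht]
\caption{Signaling by promises}
\label{alg:fptas}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{Prior $F$, cost $c$, $L$-Lipschitz interim utility $u$, error $\epsilon$.}
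\Output{A signaling scheme with payoff at least $\OPT-\epsilon$.}
Set $n\gets\lceil2L/\epsilon\rceil$ and find an optimal solution $x$ of \eqref{eq:lp}\;
\Return the scheme that, when $v\in I_i$, sends signal $j$ with probability $x_{ij}/f_i$ (any signal if $f_i=0$)\;
\end{algorithm}

\noindent\emph{Proof of Theorem~\ref{thm:fptas}.}
We show that $\OPT-2L\delta\le V_n\le U(\widetilde G)$.

\xhdr{Step 1: Every strategy rounds to an LP solution}
Given $G\in\mathcal G(F,c)$, let $x_{ij}$ be the mass it puts on the cell $I_i\times(I_j-c)$.
Then $\sum_jx_{ij}=f_i$.
Every point $(v,\theta)$ of this cell satisfies
\[
0\ \le\ v-v_i\ \le\ \delta\ \le\ \theta-t_j\ \le\ 2\delta~.
\]
Hence $v_i-t_j\ge v-\theta$, so $q(v_i,t_j)\ge q(v,\theta)$, and
\[
\sum\nolimits_i q(v_i,t_j)\,x_{ij}\ \ge\ \E_G\bigl[q(v,\theta)\,\one\{\theta\in I_j-c\}\bigr]\ =\ 0~.
\]
Thus $x$ is feasible for \eqref{eq:lp}.
Neither coordinate moved by more than $2\delta$, so $p(v_i,t_j)\ge p(v,\theta)-2L\delta$ on the cell.
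Therefore $V_n\ge U(G)-2L\delta$ for every feasible~$G$.

\xhdr{Step 2: Every LP solution keeps its promises}
Let $x$ be feasible for \eqref{eq:lp}, and let $s$ be the signal sent by the corresponding scheme, so that $\Pr[v\in I_i,\ s=j]=x_{ij}$.
Since $v\ge v_i$ on $I_i$,
\[
\E\bigl[q(v,t_j)\,\one\{s=j\}\bigr]\ \ge\ \sum\nolimits_i q(v_i,t_j)\,x_{ij}\ \ge\ 0~.
\]
By \eqref{eq:promise}, each signal $j$ of positive probability has posterior index $\theta_j\ge t_j$.
Since $p$ is nondecreasing,
\[
U(\widetilde G)\ =\ \E[p(v,\theta_s)]\ \ge\ \sum\nolimits_{i,j}p(v_i,t_j)\,x_{ij}~,
\]
and the right side is $V_n$ when $x$ is optimal.

\medskip
Finally, $n=\lceil2L/\epsilon\rceil$ gives $2L\delta\le\epsilon$.
The LP has $n^2$ nonnegative variables and $2n$ constraints, so it can be solved in polynomial time.\qed

\xhdr{The program with equalities}
The algorithm of \citet{du2026} solves a different LP.
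It takes $n\ge4L/\epsilon$, the midpoints $w_i=v_i+\delta/2$, and a certain finite grid $\Gamma\subseteq[-c,1-c]$ that contains every $w_i-c$.
It finds an optimal solution of
\begin{equation}
\label{eq:equality}
\max_{y\ge0}\ \sum_{i}\sum_{\theta\in\Gamma}p(w_i,\theta)\,y_{i\theta}
\quad\text{s.t.}\quad
\sum_{\theta\in\Gamma} y_{i\theta}=f_i\ \ \forall i~,\quad
\sum_i q(w_i,\theta)\,y_{i\theta}=0\ \ \forall\theta\in\Gamma~.
\end{equation}
Its output is the strategy induced by sending signal $\theta$ with probability $y_{i\theta}/f_i$ when $v\in I_i$.
The two steps above cover this algorithm too, whatever other points $\Gamma$ contains.

\begin{proposition}[The original algorithm]
\label{prop:original}
Let $u$ be $L$-Lipschitz.
For every finite $\Gamma\subseteq[-c,1-c]$ containing all the points $w_i-c$, the strategy obtained from \eqref{eq:equality} has payoff at least $\OPT-\frac52L\delta$.
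For $n\ge4L/\epsilon$, this is at least $\OPT-\epsilon$.
\end{proposition}

The one additional observation is that a slack promise can be made tight by revealing some high values; see Appendix~\ref{apx:approx}.

\section{Optimal Strategy Verification}
\label{sec:verify}

We turn to certificates of exact optimality.
The dual of \eqref{eq:primal} minimizes $\int\lambda\dd F$ over real functions $\lambda$ and $\mu$, with $\lambda$ measurable, subject to
\begin{equation}
\label{eq:dual}
\lambda(v)+\mu(\theta)\,q(v,\theta)\ \ge\ p(v,\theta)\qquad\text{for all }(v,\theta)\in[0,1]\times[-c,1-c]~.
\end{equation}
Write $G_\theta$ for the index marginal of $G$, and $G(\cdot\mid\theta)$ for the conditional law of the value.
A pair $(\lambda,\mu)$ satisfying \eqref{eq:dual} is a \emph{certificate} for $G$ if, for $G_\theta$-almost every $\theta$, equality holds for $G(\cdot\mid\theta)$-almost every~$v$.

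\citet{du2026} give two procedures, LAMBDA and MU, that try to build a dual pair from a candidate~$G$.
Their Theorem~1 states, under additional regularity assumptions, that $G$ and the pair are both optimal whenever the procedures succeed and the pair satisfies \eqref{eq:dual}.
We need only two properties of a successful run, and both can be read off the procedures.
\begin{enumerate}
\item[(A)] If $(v,v-c)\in\supp(G)$, then $\lambda(v)=u(v-c)$.
This is Case~2 of LAMBDA.
The only earlier case returns $0$ for certain $v\le c$, where $u(v-c)=0$ as well.
\item[(B)] If $\theta\in\supp(G_\theta)$, $v\in\supp(G(\cdot\mid\theta))$ and $v\ne\theta+c$, then $\mu(\theta)=(p(v,\theta)-\lambda(v))/q(v,\theta)$.
MU checks that these ratios agree and assigns their common value to $\mu(\theta)$.
\end{enumerate}

\begin{theorem}[Certificates]
\label{thm:verify}
Let $u$ be $L$-Lipschitz and let $G\in\mathcal G(F,c)$.
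\begin{enumerate}
\item[(i)] If $(\lambda,\mu)$ is a certificate for $G$, then $G$ and $(\lambda,\mu)$ are both optimal.
Every pair satisfying \eqref{eq:dual}, (A) and (B) is a certificate for~$G$.
\item[(ii)] Some pair satisfying \eqref{eq:dual} has $\int\lambda\dd F=\OPT$, with $\lambda$ nondecreasing and $L$-Lipschitz, and $\mu$ Borel with values in $[-L,0]$.
It is a certificate for every optimal strategy.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof of part (i).}
Let $(\lambda,\mu)$ satisfy \eqref{eq:dual}.
Taking $\theta=v-c$ shows that $\lambda\ge0$, so the integrals below are defined.
By feasibility of $G$, for almost every~$\theta$,
\[
\int(\lambda-p)\dd G(v\mid\theta)\ =\ \int\bigl(\lambda+\mu(\theta)q-p\bigr)\dd G(v\mid\theta)\ \ge\ 0~.
\]
Integrating over $\theta$ gives
\begin{equation}
\label{eq:weak}
\int\lambda\dd F\ \ge\ U(G)~,\quad\text{with equality if and only if $(\lambda,\mu)$ is a certificate for $G$.}
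\end{equation}
The inequality holds for all feasible primal and dual solutions, so equality makes both optimal.

For the second claim, almost every $(v,\theta)$ lies in the supports named in (A) and~(B).
If $v\ne\theta+c$, then $q(v,\theta)\ne0$ and (B) gives equality in \eqref{eq:dual}.
If $v=\theta+c$, then $q(v,\theta)=0$ and $p(v,\theta)=u(v-c)$, so (A) gives equality.\qed

\medskip
Part~(i) contains Theorem~1 of \citet{du2026}.
Part~(ii), proved in Appendix~\ref{apx:verify}, combines with \eqref{eq:weak} to give their Lemmas~1 and~2 on dual attainment and complementary slackness.
Their appendix also studies why an optimal $\lambda$ should obey the remaining formulas of LAMBDA.
That question lies outside the statement of their theorem, and we do not address it.

\appendix

\section{Proofs in Section~\ref{sec:approx}}
\label{apx:approx}

Proposition~\ref{prop:original} and Theorem~\ref{thm:verify}(ii) share one lemma, which restores the index equalities by revealing some values.

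\begin{lemma}[Revealing the excess]
\label{lem:reveal}
Let $u$ be $L$-Lipschitz, let $T\subseteq(-\infty,1-c]$ be finite, and let $P$ be a distribution of $(v,\tau)$ on $[0,1]\times T$ with value marginal~$F'$.
Put $b_t=\E_P[q(v,t)\,\one\{\tau=t\}]$.
By moving mass from points $(v,t)$ to $(v,v-c)$, one can obtain $G\in\mathcal G(F',c)$ with
\[
U(G)\ \ge\ \E_P[p(v,\tau)]-L\sum\nolimits_{t\in T}(-b_t)_+~.
\]
\end{lemma}

\noindent\emph{Proof of Lemma~\ref{lem:reveal}.}
For each $t$ with $b_t\ne0$, let $A_t$ be the part of the row $[0,1]\times\{t\}$ on which $q$ has the sign of $b_t$, and let $a_t=\int_{A_t}q\dd P$.
Then $b_t/a_t\in(0,1]$.
Move this fraction of the mass at each $(v,t)\in A_t$ to $(v,v-c)$.

The value marginal is unchanged.
The function $q$ vanishes on the moved mass and integrates to zero over what remains of each row.
Nothing remains of a row $t<-c$, since $q>0$ there.
So the result is feasible.

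Because $v-c=\min\{v,t\}+q(v,t)$, a move changes the argument of $u$ by exactly $q(v,t)$.
If $b_t>0$, the payoff therefore does not fall.
If $b_t<0$, it falls by at most $L\,(b_t/a_t)\,|a_t|=L|b_t|$.\qed

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:original}.}
Let $W$ be the optimal value of \eqref{eq:equality}.
Take an optimal $x$ for \eqref{eq:lp} and place mass $x_{ij}$ at $(w_i,\,t_j+\delta/2)$.
Both coordinates have risen by $\delta/2$, so $q$ is unchanged and $p$ is no smaller.
Lemma~\ref{lem:reveal} applies with all $b_t\ge0$ and gives a feasible strategy for the midpoint prior with payoff at least~$V_n$.
Its indices lie in $\Gamma$: revealed mass goes to the points $w_i-c$, we have $t_j+\delta/2=w_{j-1}-c$ for $j\ge1$, and the row $t_0+\delta/2<-c$ is emptied.
Hence $W\ge V_n\ge\OPT-2L\delta$, by Step~1.

Now let $y$ be optimal for \eqref{eq:equality}.
Then $\sum_iq(v_i,\theta-\delta/2)\,y_{i\theta}=0$ for all $\theta\in\Gamma$.
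Step~2 used nothing about the location of the promises, so it applies with promises $\theta-\delta/2$.
The resulting payoff is at least $\sum_{i,\theta}p(v_i,\theta-\delta/2)\,y_{i\theta}\ge W-L\delta/2$.\qed

\section{Proofs in Section~\ref{sec:verify}}
\label{apx:verify}

We use von Neumann's minimax theorem: if $X$ and $Y$ are nonempty compact convex subsets of Euclidean spaces and $\phi$ is affine in each argument, then $\min_X\max_Y\phi=\max_Y\min_X\phi$.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:verify}(ii).}
We find multipliers for finitely many indices and then pass to a limit.

\xhdr{Step 1: Finitely many indices}
Let $T_k=\{j/k-c:0\le j\le k\}$.
As $P$ ranges over the distributions on $[0,1]\times T_k$ with value marginal $F$, the vectors $(\E_P[p],(b_t)_{t\in T_k})$ of Lemma~\ref{lem:reveal} form a bounded convex set.
The minimax theorem, applied to its closure and the cube $[-L,0]^{T_k}$, gives a point $\mu_k$ of the cube with
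\[
\sup_P\Bigl(\E_P[p]-\sum\nolimits_t\mu_k(t)\,b_t\Bigr)
=\sup_P\Bigl(\E_P[p]-L\sum\nolimits_t(-b_t)_+\Bigr)\le\OPT~,
\]
where the inequality is Lemma~\ref{lem:reveal}.
On the left, $P$ may choose the best $t$ separately for each~$v$.
So the left side equals $\int\lambda_k\dd F$, where
\[
\lambda_k(v)\triangleq\max_{t\in T_k}\bigl\{p(v,t)-\mu_k(t)\,q(v,t)\bigr\}~.
\]

\xhdr{Step 2: Passing to the limit}
The expression in braces is continuous in $v$.
It equals $u(v)$ plus a constant for $v\le t$, and it is affine with slope $-\mu_k(t)\in[0,L]$ for $v\ge t$.
Hence the functions $\lambda_k$ are nondecreasing and $L$-Lipschitz, and they are uniformly bounded.
By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a nondecreasing $L$-Lipschitz function $\lambda$ with $\int\lambda\dd F\le\OPT$.

Let $r_k(\theta)$ be $\theta$ rounded down to $T_k$, and set $\mu(\theta)=\limsup_k\mu_k(r_k(\theta))$ along this subsequence.
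Then $\mu$ is Borel with values in $[-L,0]$.
Fix $(v,\theta)$ and pass to the limit in
\[
\lambda_k(v)+\mu_k(r_k(\theta))\,q(v,r_k(\theta))\ \ge\ p(v,r_k(\theta))
\]
along a further subsequence that attains the limit superior.
Since $p$ and $q$ are continuous, this yields \eqref{eq:dual}.
Now \eqref{eq:weak} shows that $\int\lambda\dd F=\OPT$ and that $(\lambda,\mu)$ is a certificate for every optimal strategy.\qed

\end{document}
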